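# A sharp amplitude law for high-order solitons of an extended nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the maximum of the $n$-th order soliton of the extended nonlinear Schrödinger (ENLS) equation with third- and fourth-order dispersion. One formula holds for every order, time, eigenvalue and pair of dispersion coefficients. For a fixed eigenvalue and a nonzero fourth-order term, the maximum is comparable to $1+\min\{n,(n/|t|)^{1/5}\}$. The exponent is $1/4$ for the Hirota equation and $1/3$ for the NLS equation. We also determine all $L^\ell$ norms with $\ell\ge2$ and the width of the focused pulse. The upper bound extends to several high-order zeros and to solutions with radiation. The proof uses a differential equation for the soliton matrix in the spectral parameter, whose poles are simple whatever the orders of the zeros.

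## 1. Introduction

Solitons entered the theory of the focusing nonlinear Schrödinger (NLS) equation through the inverse scattering transform of Zakharov and Shabat [1]. A simple zero of the scattering coefficient produces one soliton. A zero of order $n$ produces a high-order soliton, which can focus into a peak $n$ times as tall and later separates into $n$ pulses. The dressing matrices for such zeros were constructed by Shchesnovich and Yang [2].

The dynamics has been studied in three separate limits.

- **Fixed order, $t\to\infty$.** Following Olmedilla [3], Schiebold [4] described the separation for the NLS equation. Zhang and Ling [5] treated the Hirota equation.
- **Near field.** Bilman and Buckingham [6] proved that NLS solitons of large order converge, on compact sets of $(nx,n^2t)$, to rogue waves of infinite order [7]. Bilman and Miller obtained the $t^{-1/3}$ decay of these limits [8] and their behaviour for extreme norming constants [9]. Convergence in Sobolev norms at fixed rescaled time was proved recently in [10]. Infinite-order waves for the higher flows appear in [11, 12].
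- **Far field.** Bilman, Buckingham and Wang [13] found the large-order NLS asymptotics for fixed $(x/n,t/n)$ away from certain boundary curves.

The ENLS equation [14] is
$$
\begin{aligned}
&iu_t+\tfrac12u_{xx}+|u|^2u-i\alpha(u_{xxx}+6|u|^2u_x)\\
&\quad+\gamma\big(u_{xxxx}+6u_x^2u^*+4u|u_x|^2+8|u|^2u_{xx}+2u^2u^*_{xx}+6|u|^4u\big)=0,
\end{aligned}\tag{1.1}
$$
with real $\alpha,\gamma$. Zhou and Chen [15] derived its soliton matrix for a zero $\zeta_1=\xi+i\eta$ of order $n$. They estimated the amplitude as $t\to\pm\infty$ for $n=2$ and $\xi=0$. Further explicit solutions are given in [16]. To our knowledge, no amplitude law uniform in both $n$ and $t$ has been published, even for $\alpha=\gamma=0$.

This paper proves such a law. Let $u_n$ be the $n$-th order soliton generated by the vector $(1,c\,e^{-\theta(\zeta-\zeta_1)})^T$, where $c\in\mathbb C\setminus\{0\}$ and $\theta\in\mathbb R$. This family contains the high-order soliton analysed in [15]. Put
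$$
d_2=1-12\alpha\xi-48\gamma\xi^2,\qquad d_3=\alpha+8\gamma\xi,
$$
$$
\mathcal R(t)=\min\Big\{\frac{n\eta}{1+|\ln|c||},\ \Big(\frac{n\eta}{|\theta|}\Big)^{1/2},\ \Big(\frac{n\eta}{|d_2t|}\Big)^{1/3},\ \Big(\frac{n\eta}{|d_3t|}\Big)^{1/4},\ \Big(\frac{n\eta}{|\gamma t|}\Big)^{1/5}\Big\},\tag{1.2}
$$
omitting entries with zero denominator. We show that there is an absolute constant $C$ such that
$$
C^{-1}\big(\eta+\mathcal R(t)\big)\le\max_x|u_n(x,t)|\le C\big(\eta+\mathcal R(t)\big)\tag{1.3}
$$
for all $n,t,\xi,\eta,c,\theta,\alpha,\gamma$. This covers the three limits above and every regime between them. In contrast to the asymptotic formulas cited, it gives the size of the solution and not its wave form.

Differentiation in the spectral parameter is the classical idea of isomonodromy [17], and it was applied to infinite-order waves in [7]. Here it is combined with the maximum principle to give estimates that are uniform in the order.

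Section 2 sets up the scattering theory and the class of solutions. Section 3 estimates the soliton matrix and proves general upper and lower bounds. Section 4 derives (1.3) and its consequences. Section 5 discusses the hypotheses.

## 2. Inverse scattering theory for the ENLS equation

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\dagger$ is the Hermitian conjugate, and a prime denotes $\partial_\zeta$. Solutions are of Schwartz class in $x$.

### 2.1. The spectral problem

The spatial half of the Lax pair of (1.1) is
$$
Y_x=(-i\zeta\Lambda+Q)Y,\qquad \Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}.\tag{2.1}
$$
The temporal half is polynomial in $\zeta$. For $u=0$ it reduces to $Y_t=-i\omega(\zeta)\Lambda Y$, where
$$
\omega(\zeta)=\zeta^2-4\alpha\zeta^3-8\gamma\zeta^4 .
$$
Let $J_\pm e^{-i\zeta x\Lambda}$ solve (2.1) with $J_\pm\to I$ as $x\to\pm\infty$. Let $F_1$ be the first column of $J_-$ and $F_2$ the second column of $J_+$. The *Jost matrix* is $P=(F_1,F_2)$, and the scattering coefficient $a=\det P$ is independent of $x$ and $t$. On $\mathbb R$ the reflection coefficient $\varrho$ has modulus $(|a|^{-2}-1)^{1/2}$. Write
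$$
N_-(x)=\int_{-\infty}^x|u|^2,\qquad N_+(x)=\int_x^{\infty}|u|^2 .
$$

**Proposition 1.**

1. $P$ is analytic in $\mathbb C_+$ and continuous up to $\mathbb R$. Moreover $\|F_j\|=1$ on $\mathbb R$ and $\|F_j\|\le1$ in $\mathbb C_+$.
2. As $\zeta\to\infty$ in $\overline{\mathbb C_+}$,
$$
P=I+\frac1{2i\zeta}\begin{pmatrix}N_-&u\\u^*&N_+\end{pmatrix}+O(\zeta^{-2}).\tag{2.2}
$$
3. $Pe^{-i(\zeta x+\omega t)\Lambda}$ solves both Lax equations.
4. If $a(\zeta_1)=0$ with $\zeta_1\in\mathbb C_+$, then $\|u\|_{L^\infty}\ge\operatorname{Im}\zeta_1$.

*Proof.* Items 1–3 are standard consequences of the Volterra equations for $J_\pm$; see [18, Part I] and [15, §2]. The bound in $\mathbb C_+$ follows from the maximum principle. At a zero of $a$, (2.1) has an $L^2$ solution satisfying $i\Lambda Y_x-i\Lambda QY=\zeta_1Y$. Since $i\Lambda\partial_x$ is symmetric, pairing with $Y$ and taking imaginary parts gives item 4. ∎

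We estimate $u$ through the matrix $g=P\Lambda P^{-1}$. It is traceless and satisfies
$$
g^2=I,\qquad g_x=[-i\zeta\Lambda+Q,g],\qquad g=\Lambda+\frac{iQ}{\zeta}+O(\zeta^{-2}).\tag{2.3}
$$
Rescaling the columns of $P$ does not change $g$, so
$$
\|g\|\le 2\|F_1\|\,\|F_2\|/|a|.\tag{2.4}
$$
For real $\zeta$, in an orthonormal basis beginning with $F_1$, the matrix $g$ is upper triangular with diagonal $(1,-1)$. Its corner entry has modulus $2|\varrho|$. Hence
$$
\|g-g^\dagger\|=2|\varrho|\quad\text{on }\mathbb R.\tag{2.5}
$$

### 2.2. Scattering data and their time evolution

Fix an integer $q\ge4$ and a point $\xi+i\eta\in\mathbb C_+$. We call a solution of (1.1) *$q$-admissible* if the following hold.

- **(H1)** $|a|\ge1/q$ on $\mathbb R$.
- **(H2)** $a$ has $m$ distinct zeros $\zeta_k\in\mathbb C_+$, where $1\le m\le q$, $|\zeta_k-\xi|\le q\eta$ and $\operatorname{Im}\zeta_k\ge\eta/q$. Their orders $n_k$ are arbitrary.
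- **(H3)** There are constants $c_k\neq0$ and a complex polynomial $p$ of degree at most $q$ such that, with $\Theta=\zeta x+\omega(\zeta)t+p(\zeta)$,
$$
Pe^{-i\Theta\Lambda}(1,c_k)^T=O\big((\zeta-\zeta_k)^{n_k}\big),\qquad k=1,\dots,m.\tag{2.6}
$$

By item 3 of Proposition 1, condition (2.6) holds for all $(x,t)$ once it holds at one point. The data are *synchronized* if every $c_k=1$. When $m=1$ this can always be arranged by adding a constant to $p$. We put
$$
n=\sum n_k,\qquad S=\sum n_k\operatorname{Im}\zeta_k .
$$

The generalized Darboux transformation produces such solutions for every order. Start from a Jost matrix $P^{[0]}$ that is invertible at $\zeta_1$. For $j=1,\dots,n_1$ define
$$
w_j=\lim_{\zeta\to\zeta_1}\frac{P^{[j-1]}e^{-i\Theta\Lambda}(1,c_1)^T}{(\zeta-\zeta_1)^{j-1}},\qquad
\chi_j=I+\frac{\zeta_1^*-\zeta_1}{\zeta-\zeta_1^*}\frac{w_jw_j^\dagger}{\|w_j\|^2},\qquad P^{[j]}=\chi_jP^{[j-1]}.
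$$
The limits exist because $\chi_j(\zeta_1)w_j=0$. The product $\chi_{n_1}\cdots\chi_1$ is the soliton matrix of [2, 15].

Since $\det P^{[j-1]}$ vanishes to order exactly $j-1$, the solution $w_j$ is independent of each column of $P^{[j-1]}(\zeta_1)$. It therefore grows at both ends of the line. Its direction tends rapidly to $(1,0)^T$ at $+\infty$ and to $(0,1)^T$ at $-\infty$. So the new potential is again Schwartz, and $P^{[j]}$ is its Jost matrix.

The procedure gives (2.6), leaves $|a|$ unchanged on $\mathbb R$, and can be repeated at further zeros. The soliton $u_n$ of Section 1 comes from the zero seed with
$$
c_1=1,\qquad e^{2ip(\zeta)}=c\,e^{-\theta(\zeta-\zeta_1)}.\tag{2.7}
$$
It is $4$-admissible and synchronized for all values of its parameters.

### 2.3. The amplitude scale

Expand $\Theta=\sum_{j=0}^q\tau_j(\zeta-\xi)^j$ and set
$$
H(r)=\sum_{j\ge1}|\tau_j|r^j .
$$
Let $\mu=|\operatorname{Im}p(\xi)|=|\operatorname{Im}\tau_0|$ for synchronized data, and $\mu=0$ otherwise. Define $R=R(x,t)>0$ by
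$$
R\big(1+\mu+H(R)\big)=n\eta.\tag{2.8}
$$
The variable $x$ enters (2.8) only through $\operatorname{Re}\tau_1=x-x_*$, where
$$
x_*=-\omega'(\xi)t-\operatorname{Re}p'(\xi).
$$
Thus $R_*(t)=R(x_*,t)$ is the maximum of $R$ over $x$.

The estimates below are made at a fixed time and use only (2.1) and (H1)–(H3). Make the change of variables
$$
\tilde x=\eta(x-x_*),\quad \tilde\zeta=\frac{\zeta-\xi}{\eta},\quad \tilde u=\frac{e^{2i\xi x}u}{\eta},\quad \tilde P=e^{i\xi x\Lambda}Pe^{-i\xi x\Lambda},\quad\tilde\Theta=\Theta-\xi x .
$$
It preserves (2.1) and (H1)–(H3), and divides $R$, $S$, $\|u\|_{L^2}^2$ and $\|\varrho\|_{L^1}$ by $\eta$. In the proofs of Section 3 we therefore assume
$$
\xi=0,\qquad\eta=1,\qquad x_*=0 .
$$

## 3. Soliton matrix for high-order zeros

In this section $u$ is $q$-admissible, $\zeta\in\overline{\mathbb C_+}$, and **all constants depend only on $q$**.

### 3.1. A differential equation in the spectral parameter

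**Lemma 2.** *Let $B=\prod_k\big(\frac{\zeta-\zeta_k}{\zeta-\zeta_k^*}\big)^{n_k}$. Then $|B|/q\le|a|\le|B|$ and $\|g\|\le2q/|B|$. There is a constant $C_1$ such that*
$$
-\ln|B(\zeta)|\le C_1\frac{n\operatorname{Im}\zeta}{1+|\zeta|^2}\qquad\text{if }|\zeta|\ge2q\ \text{ or }\ \operatorname{Im}\zeta\le\frac1{2q}.\tag{3.1}
$$

*Proof.* Apply the maximum principle to $a/B$ and $B/a$, and then use (2.4). Next,
$$
-\ln|B|=\frac12\sum_k n_k\ln\Big(1+\frac{4\operatorname{Im}\zeta_k\operatorname{Im}\zeta}{|\zeta-\zeta_k|^2}\Big)\le 2q\sum_k\frac{n_k\operatorname{Im}\zeta}{|\zeta-\zeta_k|^2}.
$$
In both stated regions $1+|\zeta|^2\le C|\zeta-\zeta_k|^2$. ∎

Put $\Psi=Pe^{-i\Theta\Lambda}$ and introduce the traceless matrices
$$
A=-i\Big(\Psi'\Psi^{-1}-\frac{a'}{2a}I\Big),\qquad W=-i\Big(P'P^{-1}-\frac{a'}{2a}I\Big).
$$

**Lemma 3.** *The matrix $A$ is analytic in $\mathbb C_+$ except for at most simple poles at the $\zeta_k$. Moreover*
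$$
A=W-\Theta'g,\qquad g'=i[A,g].\tag{3.2}
$$

*Proof.* The identities follow from the definitions and from $g=\Psi\Lambda\Psi^{-1}$. By (2.6), near $\zeta_k$,
$$
\Psi\begin{pmatrix}1&0\\c_k&1\end{pmatrix}=G(\zeta)\begin{pmatrix}(\zeta-\zeta_k)^{n_k}&0\\0&1\end{pmatrix}
$$
with $G$ analytic. Also $\det G=a/(\zeta-\zeta_k)^{n_k}$ does not vanish at $\zeta_k$. Hence
$$
\Psi'\Psi^{-1}=G'G^{-1}+\frac{n_k}{\zeta-\zeta_k}\,G\,\mathrm{diag}(1,0)\,G^{-1}.\qquad∎
$$

The matrices $W$ and $g$ have poles of high order, but these cancel in $A$. Because of this, bounds for $A$ pass from the boundary of a large disc to its interior with no exponential loss in $n$. Define
$$
\Omega=\Big\{\zeta:\operatorname{Im}\zeta>\frac{1+|\zeta|^2}{10q^3n}\Big\},\qquad \mathcal K_r=\Big\{\zeta\in\overline{\mathbb C_+}:\frac r2\le|\zeta|\le2r\Big\},\qquad M=\sum_{j\ge1}j|\tau_j|r^{j-1}.
$$
Since $A$ is traceless, $A^2=\lambda^2I$ for a scalar function $\lambda^2$.

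**Lemma 4.** *If $r\ge4q$, then on $\Omega\cap\mathcal K_r$*
$$
\|A\|\le C\Big(M+\frac n{r^2}\Big),\qquad |\lambda^2-\Theta'^2|\le C\frac n{r^2}\Big(M+\frac n{r^2}\Big).\tag{3.3}
$$

*Proof.* The set $\Omega$ is a disc that contains every $\zeta_k$, and its closure lies in $\mathbb C_+$. A point of $\partial\Omega$ with $|\zeta|\le2q$ has $\operatorname{Im}\zeta\le1/(2q)$. So (3.1) applies on all of $\partial\Omega$, and gives $\|g\|+\|P^{-1}\|+|a|^{-1}\le C$ there.

As $P$ and $a$ are bounded in $\mathbb C_+$, Cauchy's estimate gives $\|P'\|+|a'|\le C/\operatorname{Im}\zeta$. Therefore
$$
\|W\|\le \frac{Cn}{|\zeta+i|^2}\quad\text{on }\partial\Omega .
$$
Introduce the multipliers
$$
b=\prod_{k=1}^m\frac{\zeta-\zeta_k}{\zeta-\zeta_k^*},\qquad \sigma=\frac{\zeta+i}{\zeta+ir},\qquad \nu=\frac r{\zeta+ir}.
$$
Each has modulus at most $1$ in $\mathbb C_+$. Also $|\nu^{q-1}\Theta'|\le M$ in $\mathbb C_+$, and $\|\sigma^2W\|\le Cn/r^2$ on $\partial\Omega$. By (3.2),
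$$
(\lambda^2-\Theta'^2)I=W^2-\Theta'(Wg+gW).
$$
It follows that the functions
$$
b\,\sigma^2\nu^{q-1}A\qquad\text{and}\qquad b^2\sigma^4\nu^{q-1}(\lambda^2-\Theta'^2)
$$
are bounded on $\partial\Omega$ by the two right-hand sides of (3.3). By Lemma 3 they are analytic on $\overline\Omega$, so the same bounds hold in $\Omega$. Finally, on $\mathcal K_r$ we have $|b|\ge3^{-q}$, $|\sigma|\ge1/6$ and $|\nu|\ge1/3$. ∎

### 3.2. A bound on a semicircle

**Lemma 5.** *There is a constant $K$ with the following property. If $r_0\ge4q$ and $r_0H(r_0)\ge Kn$, then for some $r\in[r_0,16^qr_0]$ we have $\|g\|\le C$ on the upper semicircle $|\zeta|=r$.*

*Proof. Step 1: choice of the radius.* The nonzero polynomial $\Theta'$ has at most $q-1$ zeros. So one of the $q$ disjoint annuli $r/4<|\zeta|<4r$, with $r=16^lr_0$ and $0\le l<q$, contains none of them. Fix this $r$.

For $\zeta\in\mathcal K_r$ and any zero $z_0$ of $\Theta'$ we have $|\zeta-z_0|\ge(r+|z_0|)/5$. Factoring $\Theta'$ gives
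$$
|\Theta'|\ge5^{-q}M\ \text{ on }\mathcal K_r,\qquad\text{while}\qquad M\ge\frac{H(r)}r\ge\frac{Kn}{r^2}.\tag{3.4}
$$
By Lemma 2,
$$
\|g\|\le2q\exp\big(4C_1n\operatorname{Im}\zeta/r^2\big)\quad\text{on }\mathcal K_r.\tag{3.5}
$$
This proves the lemma when $r\ge n$. Assume from now on that $r<n$.

*Step 2: an algebraic inequality.* If $K$ exceeds a suitable constant $K_0$, then (3.3) and (3.4) give $\|A\|\le CM$ and $|\lambda|\ge M/C$ on $\Omega\cap\mathcal K_r$. Write $Ag+gA=2\kappa I$ with $\kappa$ scalar. From $A^2=\lambda^2I$ and $g^2=I$ we obtain
$$
[A,g]^2=4(\kappa^2-\lambda^2)I,\qquad \lambda^2g=\kappa A+\tfrac12A[A,g].
$$
Since $\|[A,g]\|=\|g'\|$, the first identity gives $|\kappa|\le|\lambda|+\frac12\|g'\|$. The second then gives
$$
\|g\|\le C_0\big(1+\|g'\|/M\big)\quad\text{on }\Omega\cap\mathcal K_r,\tag{3.6}
$$
where $C_0$ is independent of $K\ge K_0$.

*Step 3: a weighted maximum.* Put $\delta=2eC_0/M$ and fix $K=\max\{K_0,\,2eC_0(4+32C_1)\}$. By (3.4) and $r<n$,
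$$
\delta\le\frac{r^2}{4n}\le\frac r4,\qquad \frac r{4\delta}\ge\frac{8C_1n}r.\tag{3.7}
$$
Let $z$ be a maximum point on $\mathcal K_r$ of
$$
h(\zeta)=\|g(\zeta)\|\exp\big(-\big||\zeta|-r\big|/\delta\big).
$$
There are three possibilities.

- If $\operatorname{Im}z\le r^2/n$, then $h(z)\le2qe^{4C_1}$ by (3.5).
- If $||z|-r|\ge r/4$, then $h(z)\le2q$ by (3.5) and (3.7).
- Otherwise $z\in\Omega$, and the disc $|\zeta-z|\le\delta$ lies in $\mathcal K_r\cap\mathbb C_+$. By maximality, $\|g\|\le e\|g(z)\|$ on this disc. Cauchy's estimate gives
$$
\|g'(z)\|\le \frac{e\|g(z)\|}{\delta}=\frac{M\|g(z)\|}{2C_0}.
$$
Now (3.6) yields $h(z)\le\|g(z)\|\le2C_0$.

So $h\le C$ on $\mathcal K_r$, and $h=\|g\|$ on $|\zeta|=r$. ∎

The next lemma accounts for the norming constant. Let $D_r$ be the upper half of the disc $|\zeta|<r$.

**Lemma 6.** *Let the data be synchronized, let $r\ge2q$, and put $\beta_\pm=\max_{\partial D_r}|e^{\pm2i\Theta}/B|$. Then on the upper semicircle $|z|=2r$,*
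$$
\|F_1/B\|\le1+4\beta_+,\qquad\|F_2/B\|\le1+4\beta_- .
$$

*Proof.* Let $f=F_1/B$. For $\operatorname{Im}z>0$ consider the Poisson kernel
$$
k(\zeta)=\frac{\operatorname{Im}z}{\pi(\zeta-z)(\zeta-z^*)}.
$$
All poles of $f$ lie in $D_r$, so the residue theorem gives
$$
f(z)=\int_{\mathbb R}fk\,d\zeta-\oint_{\partial D_r}fk\,d\zeta .
$$
The first integral has norm at most $1$. By (2.6), $f+e^{2i\Theta}F_2/B$ is analytic in $\mathbb C_+$. We may therefore replace $f$ by $-e^{2i\Theta}F_2/B$ in the second integral.

On $\partial D_r$ we have $|k|\le2/(\pi r)$, and this contour has length $(\pi+2)r$. Hence the second integral has norm at most $4\beta_+$. Real $z$ follow by continuity, and $F_2$ is treated in the same way. ∎

**Proposition 7.** *For each $(x,t)$ there is a radius $r$ with $4q\le r\le C(1+R)$ such that $\|g\|\le C$ on the upper semicircle $|\zeta|=r$.*

*Proof.* Let $K'=2K+C_1+1$ and $r_0=\max\{4q,K'R\}$. By (2.8),
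$$
r_0\big(1+\mu+H(r_0)\big)\ge K'n.
$$
If $r_0\ge n$, Lemma 2 gives the result with $r=r_0$. If $r_0H(r_0)\ge Kn$, we use Lemma 5.

In the remaining case $\mu\ge(K+C_1)n/r_0>0$, so the data are synchronized. Choose the sign for which $|e^{\pm2i\tau_0}|=e^{-2\mu}$. For the radius $r_0$,
$$
\ln\beta_\pm\le-2\mu+2H(r_0)+C_1n/r_0\le0 .
$$
Lemma 6 and (2.4) give $\|g\|\le10q$ on $|\zeta|=2r_0$. ∎

### 3.3. Upper and lower bounds for the potential

The next two theorems are stated in the original variables.

**Theorem 8.** *Every $q$-admissible solution satisfies, for all $x$ and $t$,*
$$
|u(x,t)|\le C\big(\eta+R(x,t)\big)+\frac1\pi\|\varrho\|_{L^1(\mathbb R)}.\tag{3.8}
$$
*If $\varrho=0$, then for every $j\ge0$*
$$
\big|\partial_x^j(e^{2i\xi x}u)\big|\le j!\,\big[C(\eta+R(x,t))\big]^{j+1}.\tag{3.9}
$$
*The constant $C$ depends only on $q$. In particular it is independent of the orders $n_k$, the constants $c_k$, and $\alpha,\gamma$.*

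*Proof.* Take $r$ from Proposition 7, and let $\Gamma_r$ be the upper semicircle oriented counterclockwise. Apply Cauchy's theorem to $g-\Lambda$ on $\{r<|\zeta|<T\}\cap\mathbb C_+$. By (2.3), the outer arc contributes $-\pi Q$ as $T\to\infty$. Thus
$$
\pi Q=\lim_{T\to\infty}\int_{r<|s|<T}(g-\Lambda)\,ds-\int_{\Gamma_r}(g-\Lambda)\,d\zeta .
$$
Take anti-Hermitian parts. Using $Q^\dagger=-Q$, $\|Q\|=|u|$ and (2.5), we find
$$
\pi|u|\le\|\varrho\|_{L^1}+Cr,
$$
which is (3.8).

Suppose now that $\varrho=0$. Then $g$ is Hermitian on $\mathbb R$ and extends by reflection to $|\zeta|>q$. Let $\mathcal X$ be the Banach space of bounded analytic matrix functions on $|\zeta|>r$ that vanish at infinity. The function $f=g-\Lambda$ belongs to $\mathcal X$, with norm at most $C$ at the point $x$ under consideration.

Write $f_1=\lim_{\zeta\to\infty}\zeta f=iQ$. The equation for $g_x$ in (2.3) becomes
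$$
f_x=-i[\Lambda,\zeta f-f_1]-i[f_1,f].
$$
By the maximum principle, $\|f_1\|\le r\|f\|_{\mathcal X}$ and $\|\zeta f-f_1\|_{\mathcal X}\le2r\|f\|_{\mathcal X}$. The right-hand side is therefore the sum of a linear and a quadratic map on $\mathcal X$, both of norm at most $4r$.

Picard iteration extends $f$ holomorphically to a complex disc of radius $1/(Cr)$ about $x$, with bounded norm. On that disc $u=-i(f_1)_{12}$ is bounded by $Cr$. Cauchy's estimates give (3.9). ∎

A reflectionless solution has $a=B$, so its mass is $\|u\|_{L^2}^2=4S$ by (2.2). The next theorem allows radiation carrying up to a fifth of the total mass.

**Theorem 9.** *Let $u$ be $q$-admissible and synchronized, with $\|u\|_{L^2}^2\le5S$. Then for all $t$*
$$
\|u(\cdot,t)\|_{L^\infty}\ge C^{-1}\big(\eta+R_*(t)\big).\tag{3.10}
$$
*If $R_*\ge44q^2\eta$, then in addition*
$$
\int_{|x-x_*|\le Cn\eta/R_*^2}|u|^2\,dx\ge2S.\tag{3.11}
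$$

*Proof.* If $R_*<44q^2$, then (3.10) follows from item 4 of Proposition 1. Otherwise put
$$
r=\frac{R_*}{22q}\ge2q,\qquad X=\frac{C_1n}{r^2}.
$$
Write $\Theta=x\zeta+\Theta_*$, and let $H_*$ be the function $H$ at $x=0$.

Take $x=X$. On $\partial D_r$, the factor $|e^{2iX\zeta}|=e^{-2X\operatorname{Im}\zeta}$ absorbs $|B|^{-1}$, by (3.1). Hence $\beta_+\le e^{2\mu+2H_*(r)}$. Lemma 6 and (2.8) give
$$
\ln\|F_1/B\|\le2\big(1+\mu+H_*(r)\big)\le\frac{2n}{R_*}\qquad\text{on }|\zeta|=2r .
$$
The left side is subharmonic in $\{|\zeta|>2r\}\cap\mathbb C_+$, and it vanishes on the real boundary and at infinity. The harmonic measure of the arc, seen from $iy$, is $\frac4\pi\arctan\frac{2r}y$. Consequently
$$
\ln\|F_1/B\|(iy)\le\frac{2n}{R_*}\cdot\frac{8r}{\pi y},\qquad y>2r.
$$
By (2.2), the left side equals $\frac{4S-N_-(X)}{2y}+O(y^{-2})$. Letting $y\to\infty$ and using $S\ge n/q$, we get
$$
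4S-N_-(X)\le\frac{32\,n}{22\pi q}\le\frac S2 .
$$
The same argument for $F_2$ at $x=-X$ gives $4S-N_+(-X)\le S/2$. Therefore
$$
\int_{-X}^X|u|^2=N_-(X)+N_+(-X)-\|u\|_{L^2}^2\ge7S-5S=2S.
$$
This is (3.11). It implies $\|u\|_{L^\infty}^2\ge S/X\ge R_*^2/C$, which gives (3.10). ∎

Under the hypotheses of Theorem 9, the two theorems determine the maximum up to constants whenever $\|\varrho\|_{L^1}\le\eta+R_*$.

## 4. Dynamics of high-order solitons in the ENLS equation

We now specialize to $u_n$. Here $\asymp$ means comparability with absolute constants.

**Theorem 10.** *Let $\mathcal R(t)$ be given by (1.2). For all $n\ge1$, all $t$, all parameter values and all $2\le\ell\le\infty$,*
$$
\|u_n(\cdot,t)\|_{L^\ell}\asymp(n\eta)^{1/\ell}\big(\eta+\mathcal R(t)\big)^{1-2/\ell}.\tag{4.1}
$$
*In particular (1.3) holds. There is an absolute constant $C_2$ such that, whenever $\mathcal R\ge C_2\eta$, the shortest interval carrying half of the mass has length $\asymp n\eta/\mathcal R^2$.*

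*Proof.* Take $q=4$. By (2.7), $\mu=\frac12|\ln|c||$. At $x=x_*$,
$$
|\tau_1|=\tfrac12|\theta|,\qquad \tau_2=d_2t,\qquad\tau_3=-4d_3t,\qquad\tau_4=-8\gamma t .
$$
Equation (2.8) thus has five nonnegative terms on the left. Each is at most $n\eta$, and one is at least $n\eta/5$. Hence $R_*\asymp\mathcal R$, and Theorems 8 and 9 give (1.3).

The upper bound for the width is (3.11). The lower bound follows from (1.3) and $\|u_n\|_{L^2}^2=4n\eta$. The same two facts give the upper bound in (4.1) by interpolation.

For the lower bound in (4.1), put $E=\eta+\mathcal R$. We claim that
$$
\|u_n\|_{L^4}^4\ge C^{-1}n\eta E^2.\tag{4.2}
$$
If $R_*\ge44q^2\eta$, this follows from (3.11) and the Cauchy–Schwarz inequality. Otherwise $E\asymp\eta$. We then use the third trace formula [1, 18] for $w=e^{2i\xi x}u_n$, whose scattering coefficient is $\big(\frac{\zeta-i\eta}{\zeta+i\eta}\big)^n$:
$$
\int_{\mathbb R}\big(|w|^4-|w_x|^2\big)\,dx=\tfrac{16}3\,n\eta^3 .
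$$
This proves (4.2) in the second case.

For $2\le\ell\le4$, combine (4.2) with $\|u_n\|_{L^4}^4\le(CE)^{4-\ell}\|u_n\|_{L^\ell}^\ell$. For $4\le\ell<\infty$, apply Jensen's inequality to the probability measure $|u_n|^2dx/(4n\eta)$. It gives
$$
\|u_n\|_{L^\ell}^\ell\ge4n\eta\Big(\frac{\|u_n\|_{L^4}^4}{4n\eta}\Big)^{(\ell-2)/2},
$$
and (4.2) completes the proof. ∎

To see the effect of $\alpha$ and $\gamma$, take $\zeta_1=i$, $c=1$ and $\theta=0$, and consider the four cases used in [15]. The width in the table applies from the end of the peak's lifetime until $|t|=n/C$.

| Case | $(\alpha,\gamma)$ | Maximum | Lifetime of the peak of height $\asymp n$ | Width |
|---|---|---|---|---|
| A (Lakshmanan–Porsezian–Daniel) | $(0,1)$ | $1+\min\{n,(n/\lvert t\rvert)^{1/5}\}$ | $n^{-4}$ | $n^{3/5}\lvert t\rvert^{2/5}$ |
| B (ENLS) | $(1,1)$ | $1+\min\{n,(n/\lvert t\rvert)^{1/5}\}$ | $n^{-4}$ | $n^{3/5}\lvert t\rvert^{2/5}$ |
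| C (Hirota) | $(1,0)$ | $1+\min\{n,(n/\lvert t\rvert)^{1/4}\}$ | $n^{-3}$ | $n^{1/2}\lvert t\rvert^{1/2}$ |
| D (NLS) | $(0,0)$ | $1+\min\{n,(n/\lvert t\rvert)^{1/3}\}$ | $n^{-2}$ | $n^{1/3}\lvert t\rvert^{2/3}$ |

Higher dispersion shortens the life of the full peak and gives a smaller decay exponent afterwards.

In general, once
$$
|t|\ge \frac{n}{|d_2|\eta^2+|d_3|\eta^3+|\gamma|\eta^4},
$$
we have $\mathcal R\le C\eta$. By (3.9), the envelope $e^{2i\xi x}u_n$ and each of its derivatives are then bounded on the whole line independently of $n$.

Since the constants are absolute, the law passes to infinite order.

**Corollary 11.** *Take $\zeta_1=i/n$ and $\theta=0$, and fix $c,t,\alpha,\gamma$. The sequence $u_n(\cdot,t)$ is precompact for locally uniform convergence, and every limit $U$ satisfies*
$$
\sup_x|U(x)|\asymp\min\Big\{\frac1{1+|\ln|c||},\ |t|^{-1/3},\ |\alpha t|^{-1/4},\ |\gamma t|^{-1/5}\Big\}.
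$$

*Proof.* Here $n\eta=1$, so $\mathcal R$ equals the stated minimum for every $n$, while $\eta\to0$. Precompactness follows from (3.9), and the upper bound from (1.3). For large $n$, (3.11) places mass at least $2$ in a fixed interval of length $C/\mathcal R^2$. This property passes to $U$ and gives the lower bound. ∎

For $\alpha=\gamma=0$, the limit is a rescaled rogue wave of infinite order [6]. The first two entries of the minimum then agree with the scalings found in [9] and [8], respectively. The corollary makes them jointly uniform and adds the rates for the higher flows.

## 5. Conclusion and discussion

Formula (1.3) gives the size of the $n$-th order ENLS soliton from its focusing to its final separation, and Theorem 8 extends the upper bound to several zeros with radiation. Section 3 uses only that $\omega$ is a real polynomial of degree at most $q$. Theorems 8 and 9 therefore hold for every flow of the focusing NLS hierarchy.

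The orders of the zeros are unrestricted, but two of the other restrictions cannot be removed.

*The number of distinct zeros.* Take $\alpha=0$, $p=0$, and $m$ simple zeros $i\eta_k$ with $1\le\eta_k\le2$ and $c_k=1$. The dressing construction gives $u(0,0)=2\sum\eta_k\ge2m$. The numbers $\omega(i\eta_k)$ are real, so the phases $e^{2i\omega(i\eta_k)t}$ return simultaneously near $1$ at arbitrarily large times. At those times $|u(0,t)|$ is close to $2\sum\eta_k$, whereas $R\to0$. The constant in (3.8) must therefore grow with $m$.

*The degree of $p$.* Adding a large multiple of $(\zeta-\zeta_1)^n$ to $p$ leaves $u_n$ unchanged and makes $R$ arbitrarily small. So the degree must be bounded as well.

We have not determined the best constants in (1.3), and we do not claim that (3.8) is sharp at each $x$. The leading-order wave form for $\gamma\ne0$ between the near and far fields is also left open.

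## References

1. V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, *Sov. Phys. JETP* 34 (1972) 62–69.
2. V. S. Shchesnovich, J. Yang, Higher-order solitons in the N-wave system, *Stud. Appl. Math.* 110 (2003) 297–332.
3. E. Olmedilla, Multiple pole solutions of the non-linear Schrödinger equation, *Physica D* 25 (1987) 330–346.
4. C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schrödinger equation, *Nonlinearity* 30 (2017) 2930–2981.
5. X. Zhang, L. Ling, Asymptotic analysis of high-order soliton for the Hirota equation, arXiv:2008.12631.
6. D. Bilman, R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation, arXiv:1807.09058.
7. D. Bilman, L. Ling, P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy, arXiv:1806.00545.
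8. D. Bilman, P. D. Miller, General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation, arXiv:2408.05390.
9. D. Bilman, P. D. Miller, Infinite-order rogue waves that are small (but not small in $L^2$), arXiv:2508.00070.
10. D. Bilman, T. Laurens, P. D. Miller, Spectral characterization of rogue waves of infinite order, arXiv:2612.35928.
11. R. J. Buckingham, R. M. Jenkins, P. D. Miller, Suleimanov–Talanov self-focusing and the hierarchy of the focusing nonlinear Schrödinger equation, arXiv:2507.01393.
12. W. Weng, G. Zhang, Z. Yan, The focusing complex mKdV equation with nonzero background: large N-order asymptotics of multi-rational solitons and related Painlevé-III hierarchy, arXiv:2412.11581.
13. D. Bilman, R. Buckingham, D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, arXiv:1911.04327.
14. A. Ankiewicz, N. Akhmediev, Higher-order integrable evolution equation and its soliton solutions, *Phys. Lett. A* 378 (2014) 358–361.
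15. H. Zhou, Y. Chen, High-order soliton matrix for an extended nonlinear Schrödinger equation, arXiv:2010.09417.
16. S. Monisha, N. Vishnu Priya, M. Senthilvelan, S. Rajasekar, Higher order smooth positon and breather positon solutions of an extended nonlinear Schrödinger equation with the cubic and quartic nonlinearity, *Chaos Solitons Fractals* 162 (2022) 112433.
17. M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, *Physica D* 2 (1981) 306–352.
18. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
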